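\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W(p)}
\newcommand{\M}{\overline{M(1)}}
\newcommand{\Mp}{\overline{M(1)}^{+}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dihedral orbifolds of $\W$]{Dihedral orbifolds of the triplet vertex algebra $\W$ without constant term identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c, Lin and Milas classified the irreducible modules of the singlet orbifold $\Mp$ and of the triplet orbifold $\W^{D_2}$, assuming a constant term identity. We give a short proof of their theorems which needs no such assumption. Thus, for every $p\ge2$, the algebra $\W^{D_2}$ has $11p$ irreducible modules, its Zhu algebra and $C_2$--algebra have dimension $12p-1$, and the modular closure of its characters has dimension $6p-1$. We also determine the twisted Zhu algebra $A_\Psi(\M)$ for every $p$ and recover the $C_2$--cofiniteness of $\W^{D_m}$. The main tool is a recursion supplied by a Virasoro singular vector, of which only the leading coefficient is needed.
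\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The triplet vertex algebras $\W$, $p\ge2$, are basic examples of $C_2$--cofinite vertex operator algebras that are not rational \cite{am1}. Their automorphism group is $PSL(2,\C)$, and Adamovi\'c, Lin and Milas studied the fixed points of its finite subgroups in \cite{alm1}, \cite{alm2}, \cite{alm3}.

The dihedral case \cite{alm2} is governed by the fixed point algebra $\Mp$ of an involution $\Psi$ of the singlet algebra $\M$. The three theorems below are those of the introduction to \cite{alm2}, with their hypotheses removed. There, the first is obtained for $p\le20$ by computer. The other two depend on a five-variable constant term identity \cite[Conjecture 7.6]{alm2}, which was checked for $p\le10$ and is still assumed in \cite{alm3}. Here $p\ge2$ is arbitrary.

Put $h_{i,j}=\big((jp-i)^2-(p-1)^2\big)/4p$. Modules are $\N$--graded, and modules twisted by an involution are $\frac12\N$--graded.

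\begin{theorem}\label{thm-tw}\leavevmode
\begin{enumerate}
\item $A_\Psi(\M)\cong\C[x]/\big\langle\prod_{j=1}^p(x-h_{p+1/2-j,1})\big\rangle$. In particular, this algebra is semisimple.
\item There are exactly $p$ irreducible $\Psi$--twisted $\M$--modules. They are the modules $L^{tw}_{\M}(h_{p+1/2-j,1})$, $1\le j\le p$, labelled by their lowest weights.
\end{enumerate}
\end{theorem}

Let $L_{\M}(x,y)$ be the irreducible $\M$--module of lowest weight $(x,y)$; see Section \ref{sec-mod}. If an irreducible, possibly twisted, module is $\Psi$--stable, the superscripts $\pm$ denote its two $\Psi$--eigenspaces, with $+$ for the one containing the top component.

\begin{theorem}\label{thm-singlet}\leavevmode
\begin{enumerate}
\item The irreducible $\Mp$--modules are, without repetition,
\[
L_{\M}(h_{i,1},0)^\pm,\qquad L^{tw}_{\M}(h_{p+1/2-i,1})^\pm\qquad(1\le i\le p),
\]
and the modules $L_{\M}(x,y)$ with $y\ne0$ taken up to sign.
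\item Each of them is contained in an irreducible untwisted or $\Psi$--twisted $\M$--module.
\end{enumerate}
\end{theorem}

The $2p$ modules of twisted type are called $R(j)^\sigma$ in \cite{alm2}. We write $A(V)$ for Zhu's algebra and $\cP(V)=V/C_2(V)$.

\begin{theorem}\label{thm-d2}\leavevmode
\begin{enumerate}
\item There are exactly $11p$ irreducible $\W^{D_2}$--modules.
\item $\dim A(\W^{D_2})=\dim\cP(\W^{D_2})=12p-1$, and $A(\W^{D_2})$ is commutative.
\item The $SL(2,\Z)$--translates of the irreducible characters span a space of dimension $6p-1$.
\end{enumerate}
\end{theorem}

Let $J$ be the primary vector of weight $6p-2$ in $\Mp$. The essential point is that $J_{-3}J$ gives a non-trivial relation in $\cP(\Mp)$. The constant term identity was meant to compute this relation. We observe that a Virasoro singular vector of level five imposes a three-term recursion on the products $J_{2k-1}J$. If the relation were trivial, the recursion would force two series with poles of different orders to have proportional polar parts. The same recursion proves $C_2$--cofiniteness for every finite group in a few lines.

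The classifications then follow by counting. The relation gives an upper bound on the number of modules, and quantum Galois theory shows that the bound is attained. So we also dispense with the calculations that \cite{alm2} needs once its conjecture is granted: the eigenvalues of the generators on top components, the interpolation polynomials, the coprimality test for twisted modules, and the determinant used for $C_2$--cofiniteness. Besides Zhu's theory and the published structure of $\W$ and $\M$, we use the singular vector formula of \cite{bs} and two general results on simple vertex operator algebras from \cite{dm} and \cite{mt}. No result of \cite{alm2} or \cite{alm3} is used.

Several ideas are borrowed. The choice of the vector $J_{-3}J$, the twisted modules, the automorphism of order three and the use of logarithmic modules in the dimension count come from \cite{alm2}, which is modelled on the $c=1$ work of Dong and Nagatomo \cite{dn}. Section \ref{sec-alg} adapts the invariant-theoretic method of Dong and Griess \cite{dg}. Turning a singular vector into a differential equation is the method of \cite{bpz}, and the functionals to which we apply it appear in the theory of irregular conformal blocks \cite{g}.

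Much more is now known about orbifolds in general. $C_2$--cofiniteness passes to fixed points of finite solvable groups by Miyamoto \cite{mi}, and of all finite groups by Riesen \cite{r}; see also Xu \cite{x} for the icosahedral group at $c=1$. Thus Section \ref{sec-c2} contributes only a short proof. Creutzig, McRae and Yang \cite{cmy} classified the irreducible modules of the cyclic orbifolds of $\W$. Together with McRae's equivariantization theorem \cite{mc}, this offers another route to Theorem \ref{thm-d2}(1). That route rests on logarithmic tensor category theory, and it does not determine the $C_2$--algebra.

\section{The vertex algebras $\Mp$ and $\W^\Gamma$}\label{sec-alg}

We recall the structure of $\W$ from \cite[Section 1]{am1} and \cite[Section 2]{alm1}. Let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$, let $M(1)\subset V_L$ be the Heisenberg subalgebra, and put
\[
\omega=\tfrac1{4p}\alpha(-1)^2\one+\tfrac{p-1}{2p}\alpha(-2)\one,\qquad c=13-6p-6p^{-1},\qquad Q=e^\alpha_0 .
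\]
The triplet algebra is a simple subalgebra of $V_L$ on which $G=PSL(2,\C)\cong SO(3,\C)$ acts by automorphisms. As a module for $G$ and the Virasoro algebra,
\begin{equation}\label{decomp}
\W=\bigoplus_{n\ge0}U_n\otimes L(c,\Delta_n),\qquad \Delta_n=n(np+p-1).
\end{equation}
Here $U_n$ is the irreducible $G$--module of dimension $2n+1$. We identify it with the span of the primary vectors $Q^je^{-n\alpha}$, $0\le j\le2n$, and write $\pi_n$ for the projection onto the $n$th summand. Set
\[
F=e^{-\alpha},\qquad H=QF,\qquad E=Q^2F,\qquad J=Q^2e^{-2\alpha}.
\]

Let $T\subset G$ be the torus generated by $\alpha(0)$, and let $\Psi\in G$ be an involution inverting $T$. The group $D_m$ is generated by $\Psi$ and the subgroup of order $m$ in $T$. Put $D_\infty=T\cup\Psi T$. Then
\[
\M=\W\cap M(1)=\W^T,\qquad \Mp=\W^{D_\infty}.
\]
Throughout, $\Gamma$ is either $D_\infty$ or a finite subgroup of $G$.

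As a $G$--module, we identify $U_n$ with the part of degree $n$ of
\[
S=\C[X,Y,Z]/\langle X^2+Y^2+Z^2\rangle .
\]
We choose coordinates so that $T$ consists of the rotations about the $Z$--axis and $D_2$ consists of the even sign changes. Up to scalars, $H=Z$, $J=Z^2$, and $E,F$ are $X\pm\sqrt{-1}\,Y$. The involution in $T$ is $\theta=\exp(\pi\sqrt{-1}\,\alpha(0)/2p)$. Let $g\in G$ be the cyclic permutation of $X,Y,Z$ with $g^{-1}\theta g=\Psi$. It permutes the three involutions of $D_2$ cyclically, and
\begin{equation}\label{sumJ}
J+gJ+g^2J=0 .
\end{equation}

\begin{lemma}\label{mu}
For $|k-l|\le n\le k+l$, the formula
\[
\mu_{kl}^n(a,b)=\pi_n\big(a_{\Delta_k+\Delta_l-\Delta_n-1}\,b\big)
\]
defines a non-zero $G$--map $U_k\otimes U_l\to U_n$. Every such $G$--map is a multiple of it.
\end{lemma}

\begin{proof}
The module $U_n$ occurs exactly once in $U_k\otimes U_l$. In a simple vertex operator algebra the map $a\otimes b\mapsto Y(a,z)b$ is injective \cite[Lemma 3.1]{dm}. Hence there is a largest $j$ such that $\pi_n(a_jb)\ne0$ for some $a\in U_k$, $b\in U_l$. Since $a$ and $b$ are primary, $L(m)a_jb\in\C\,a_{j+m}b$ for $m>0$. So $\pi_n(a_jb)$ is primary and lies in $U_n$. Comparing weights gives the value of $j$.
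\end{proof}

\begin{proposition}\label{span}
Regard $\cP(\W^\Gamma)$ as a $\C[\overline\omega]$--module.
\begin{enumerate}
\item If $\Gamma$ is finite, it is finitely generated.
\item $\cP(\Mp)$ is generated by $1$ and $\overline J$.
\item $\cP(\W^{D_2})$ is generated by $1$, $\overline J$ and $\overline{gJ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=\W^\Gamma$. We have $L(-m)V\subset C_2(V)$ for $m=1$ and $m\ge3$. By \eqref{decomp}, the spaces $U_n^\Gamma$ therefore generate $\cP(V)$ over $\C[\overline\omega]$.

Let $a\in U_k^\Gamma$ and $b\in U_l^\Gamma$, and suppose that $\Delta_n>\Delta_k+\Delta_l$. The vector $a_{\Delta_k+\Delta_l-\Delta_n-1}b$ lies in $C_2(V)$ and has weight $\Delta_n$. So the class of $\mu_{kl}^n(a,b)$ lies in the submodule generated by the $U_r^\Gamma$ with $r<n$. This applies when $n=k+l$ and $k,l\ge1$, and then $\mu_{kl}^n$ is a non-zero multiple of the product of $S$. By induction on $n$, the module $\cP(V)$ is generated by $1$ and any set of homogeneous generators of the algebra $S^\Gamma$.

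Now (1) follows from the finite generation of $S^\Gamma$, and (2) from $S^{D_\infty}=\C[Z^2]$. The algebra $S^{D_2}$ is generated by $X^2,Y^2,Z^2$ and $XYZ$. By Lemma \ref{mu}, $\mu_{22}^3$ is a non-zero multiple of the map sending $(a,b)$ to the Jacobian of $a,\,b,\,X^2+Y^2+Z^2$. This map sends $(X^2,Y^2)$ to $8XYZ$. Since $\Delta_3=2\Delta_2+1$, the generator $XYZ$ is redundant, and \eqref{sumJ} gives (3).
\end{proof}

\section{Untwisted and twisted modules for $\M$ and $\W$}\label{sec-mod}

We use Zhu's theory in the following form \cite{z}, \cite{dlm}; see also \cite[Section 3]{am1}. Taking top components gives a bijection between irreducible $V$--modules and simple $A(V)$--modules. The same holds for $\Psi$--twisted modules and $A_\Psi(V)$, which is a quotient of $A(V^\Psi)$. The element $[\omega]$ is central. For the filtration of $A(V)$ by weight, the natural map $\cP(V)\to\operatorname{gr}A(V)$ is a surjection of graded algebras.

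For $s\in\C$, let $\cF_s$ be the Fock module $M(1)\otimes e^\lambda$ with $\langle\lambda,\alpha\rangle=s+p-1$. Its lowest weight is
\[
h(s)=\frac{s^2-(p-1)^2}{4p}.
\]
If $s\notin\Z$, it is an irreducible Virasoro module by the Kac determinant formula. We need three known facts.

\begin{itemize}
\item[(F1)] \cite{a} The algebra $\M$ is simple and is strongly generated by $\omega$ and $H$. Its irreducible modules $L_{\M}(x,y)$ have one-dimensional tops, on which $([\omega],[H])$ acts by $(x,y)$. They are indexed by the curve $y^2=C_p\prod_{i=1}^{2p-1}(x-h_{i,1})$, where $C_p\ne0$. Each of these tops is isomorphic to the top of some $\cF_s$.

\item[(F2)] \cite{am1} The irreducible $\W$--modules are
\[
\Lambda(i)\cong\bigoplus_{n\ge0}(2n+1)L(c,h_{i,2n+1}),\qquad \Pi(i)\cong\bigoplus_{n\ge1}2n\,L(c,h_{i,2n})\qquad(1\le i\le p).
\]
The primary vectors of $\Lambda(i)\subset V_{L+\frac{i-1}{2p}\alpha}$ are spanned by $Q^je^{\frac{i-1}{2p}\alpha-n\alpha}$, $0\le j\le2n$.

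\item[(F3)] \cite{am2} The $p-1$ numbers $h_{i,1}$, $1\le i<p$, are double roots of the minimal polynomial of $[\omega]$ in $A(\W)$.
\end{itemize}

If $M$ is a $\gamma$--twisted module and $\sigma$ is an automorphism, let $M^\sigma$ be the $\sigma^{-1}\gamma\sigma$--twisted module with vertex operators $Y_M(\sigma v,z)$. The following form of quantum Galois theory produces modules for a fixed point algebra. It does not assert that all irreducible modules arise in this way.

\begin{theorem}[{\cite[Theorem 2]{mt}}]\label{galois}
Let $V$ be a simple vertex operator algebra and $K$ a finite group of automorphisms. Let $M$ be an irreducible $\gamma$--twisted module with finite-dimensional weight spaces, where $\gamma\in K$. The stabilizer of $M$ in $K$ acts projectively on $M$. Write $M=\bigoplus_\chi\chi\otimes M_\chi$, where $\chi$ runs over the simple modules of the corresponding twisted group algebra. Then every $M_\chi$ is a non-zero irreducible $V^K$--module. As $M$ runs over representatives of the $K$--orbits, the modules $M_\chi$ are pairwise non-isomorphic.
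\end{theorem}

For $s=\frac12,\frac32,\dots,p-\frac12$, consider the $\theta$--twisted $V_L$--module
\[
\cR_s=\bigoplus_{k\in\Z}\cF_{s+2pk}
\]
from \cite[Section 4.3]{alm1}. Its lowest weight is $h(s)$.

\begin{lemma}\label{twisted}
$\cR_s^{\,g}$ is an irreducible $\Psi$--twisted $\M$--module. In particular, $\cR_s$ is an irreducible $\theta$--twisted $\W$--module. Its stabilizer in $D_2$ is $\{1,\theta\}$.
\end{lemma}

\begin{proof}
The summands of $\cR_s$ are pairwise non-isomorphic irreducible Virasoro modules, so every submodule is a sum of some of them. We have $Y(a,z)w\ne0$ for all non-zero $a\in\W$ and $w\in\cR_s$. Otherwise, by locality, $a$ would annihilate the submodule generated by $w$, contradicting the simplicity of $\W$. The fields of $E$ and $F$ shift $k$ by $1$ and $-1$, and $gH$ is a combination of $E$ and $F$ with both coefficients non-zero. Hence a submodule for $\omega$ and $gH$ which contains one summand contains both of its neighbours. This proves irreducibility.

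The automorphism $\theta$ is implemented by $(-1)^k$. An operator implementing $\Psi$ would preserve every summand and exchange the fields of $E$ and $F$ up to scalars, which is impossible.
\end{proof}

Since $h(j-\frac12)=h_{p+1/2-j,1}$, we put $L^{tw}_{\M}(h_{p+1/2-j,1})=\cR_{j-1/2}^{\,g}$.

\section{A relation in the $C_2$--algebra of $\Mp$}\label{sec-rel}

Let $V=\W^\Gamma$. We call a linear map $\varphi:V\to\C$ a \emph{Whittaker functional} if
\[
\varphi(L(-m)v)=\delta_{m,2}\,\varphi(v)\qquad(m\ge1,\ v\in V).
\]
Every algebra homomorphism $\cP(V)\to\C$ with $\overline\omega\mapsto1$ gives such a functional. If $\varphi$ is a Whittaker functional, so is $\varphi\circ\pi_n$.

The formula of Benoit and Saint-Aubin \cite{bs}, \cite{bdiz} for the singular vector of level $2n+1$ says that a lowest weight vector $b$ of $L(c,\Delta_n)$ satisfies
\begin{equation}\label{bsa}
\sum_{r\ge1}\ \sum_{\substack{m_1+\dots+m_r=2n+1\\ m_i\ge1}}
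\frac{(-p)^{2n+1-r}}{\prod_{i=1}^{r-1}(m_1+\dots+m_i)(m_{i+1}+\dots+m_r)}\,
L(-m_1)\cdots L(-m_r)\,b=0 .
\end{equation}
We shall use only that the coefficients with $r=n+1$ are non-zero and have the same sign.

\begin{lemma}\label{rec}
Fix $n\ge1$. There are constants $\rho_0,\rho_1,\dots$, depending only on $n$ and $p$, with the following property. Let $a,b\in U_n^\Gamma$, and let $\varphi$ be a Whittaker functional with $\varphi(a_{-2j-1}b)=0$ for $1\le j\le n-1$. Then
\[
\varphi(a_{2k-1}b)=\rho_k\,\varphi(a_{-1}b)\qquad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{proof}
Since $a$ is primary, the commutator formula gives, for $m\ge1$ and $v\in V$,
\[
\varphi\big(Y(a,z)L(-m)v\big)=(\delta_{m,2}+d_m)\,\varphi\big(Y(a,z)v\big),
\qquad d_m=-z^{1-m}\partial_z+(m-1)\Delta_nz^{-m}.
\]
Write $\varphi(Y(a,z)b)=\sum_k u_kz^k$, so that $u_k=\varphi(a_{-k-1}b)$. This series is annihilated by the operator obtained from \eqref{bsa} on replacing each $L(-m)$ with $\delta_{m,2}+d_m$.

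Expand this operator. Since $d_m$ lowers the degree in $z$ by $m$, a term in which $\delta_{2,2}$ is chosen $i$ times lowers it by $2n+1-2i$. We have $i\le n$. If $i=n$, then $(m_1,\dots,m_r)$ is a permutation of $(2,\dots,2,1)$, so $r=n+1$ and the remaining factor is $d_1=-\partial_z$. These terms have the same sign and cannot cancel. The operator is therefore a non-zero multiple of $\partial_z$ plus operators of degrees $-3,-5,\dots,-2n-1$. Taking the coefficient of $z^{k-1}$, we get
\[
k\,u_k=\sum_{j=1}^n\gamma_{k,j}\,u_{k+2j},
\]
with constants $\gamma_{k,j}$ independent of $a$, $b$ and $\varphi$. By assumption $u_{2j}=0$ for $1\le j\le n-1$. Taking $k=-2,-4,\dots$ in turn expresses $u_{-2},u_{-4},\dots$ as fixed multiples of $u_0$.
\end{proof}

Define a bilinear form on $U_n$ by $(a,b)\one=a_{2\Delta_n-1}b$. By Lemma \ref{mu} it is non-zero and $G$--invariant, hence non-degenerate. Since $\Gamma$ is reductive, its restriction to $U_n^\Gamma$ is non-degenerate as well.

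\begin{corollary}\label{rank}
Let $\varphi:\cP(\W^\Gamma)\to\C$ be an algebra homomorphism with $\varphi(\overline\omega)=1$. Then, for $n\ge1$,
\[
(a,b)=\rho_{\Delta_n}\varphi(\overline a)\varphi(\overline b)\qquad(a,b\in U_n^\Gamma).
\]
In particular, $\dim U_n^\Gamma\le1$.
\end{corollary}

\begin{proof}
The hypothesis of Lemma \ref{rec} holds because $\varphi$ vanishes on $C_2(\W^\Gamma)$. Take $k=\Delta_n$. The resulting formula shows that the non-degenerate form on $U_n^\Gamma$ has rank at most one.
\end{proof}

\begin{proposition}\label{key}
There is a constant $\nu\ne0$ such that
\[
\overline\omega^{\,3p}\,\overline J=\nu\,\overline\omega^{\,6p-1}\qquad\text{in }\cP(\Mp).
\]
\end{proposition}

\begin{proof}
Take $n=2$ and write $\Delta=\Delta_2=6p-2$. We have $\cP(M(1))=\C[\beta]$, where $\beta=\overline{\alpha(-1)\one}$ and $\overline\omega=\beta^2/4p$. Setting $\beta=2\sqrt p$ and restricting to $\Mp$ gives a homomorphism $\varphi$ as in Corollary \ref{rank}. Put $\nu=\varphi(J)$. Since $0\ne(J,J)=\rho_\Delta\nu^2$, both $\nu$ and $\rho_\Delta$ are non-zero.

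Let $N\subset C_2(\Mp)$ be the sum of the spaces $L(-m)\Mp$ with $m\ge1$, $m\ne2$. Only the summands of \eqref{decomp} with even index meet $\Mp$, and $J_{-3}J$ has weight $12p-2<\Delta_4$. By the Poincar\'e--Birkhoff--Witt theorem, there are constants $A,B$ such that
\[
J_{-3}J\equiv A\,L(-2)^{3p}J+B\,L(-2)^{6p-1}\one\pmod N .
\]
Applying $\varphi$ gives $B=-A\nu$. It remains to prove that $A\ne0$.

Suppose that $A=0$. Then $J_{-3}J\in N$, so Lemma \ref{rec} applies to $a=b=J$ and to \emph{every} Whittaker functional. Apply it to $\psi=\varphi\circ\pi_2$. Since $J_{2\Delta-1}J\in\C\one$, we get
\[
0=\psi(J_{2\Delta-1}J)=\rho_\Delta\,\psi(J_{-1}J).
\]
Thus $\psi(J_{-1}J)=0$. As $\Delta$ is even, it follows that
\[
\varphi\big(\mu_{22}^2(J,J)\big)=\psi(J_{\Delta-1}J)=\rho_{\Delta/2}\,\psi(J_{-1}J)=0 .
\]
Now view $U_2$ as the space of traceless symmetric $3\times3$ matrices, so that $J$ is proportional to $\operatorname{diag}(1,1,-2)$. By Lemma \ref{mu}, $\mu_{22}^2(a,b)$ is a fixed non-zero multiple of the traceless part of $ab+ba$. Hence $\mu_{22}^2(J,J)$ is a non-zero multiple of $J$. This contradicts $\nu\ne0$.
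\end{proof}

\begin{remark}
The constant $A$ is the constant $A_p$ of \cite[Corollary 7.3]{alm2}. The role of the constant term conjecture in that paper is to ensure that it does not vanish.
\end{remark}

\section{Classification of $\Mp$--modules and of twisted $\M$--modules}

\begin{lemma}\label{zhu}
The algebra $A(\Mp)$ is commutative. As a module over the polynomials in $[\omega]$, it is generated by $1$ and an element $u$ which vanishes on the top of every $\cF_s$. Moreover,
\[
\ell([\omega])\,u=0,\qquad u^2=r([\omega])\,u
\]
for some polynomials $\ell$ and $r$, with $\ell$ monic of degree $3p$.
\end{lemma}

\begin{proof}
We use the surjection $\cP(\Mp)\to\operatorname{gr}A(\Mp)$. By Proposition \ref{span}, the $d$th filtered piece of $A(\Mp)$ is spanned by the monomials $[\omega]^k$ and $[\omega]^k[J]$ of weight at most $d$. In particular, the algebra is commutative. The relation of Proposition \ref{key} lifts to a relation $\ell([\omega])[J]=\ell_1([\omega])$, where $\ell,\ell_1$ are polynomials and $\ell$ is monic of degree $3p$.

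On the top of $\cF_s$, the element $[J]$ acts by a polynomial in $s$. This polynomial equals $\ell_1(h(s))/\ell(h(s))$, so it is even, and can be written as $f(h(s))$ with $f\in\C[x]$. Then $\ell_1=\ell f$, and $u=[J]-f([\omega])$ satisfies the first relation. Finally, write $u^2=r([\omega])u+r_0([\omega])$. Evaluation on the tops of the $\cF_s$ gives $r_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-singlet}]
By Lemma \ref{zhu}, the irreducible modules correspond to the homomorphisms $A(\Mp)\to\C$. Call a module \emph{exceptional} if $u\ne0$ on its top. For each lowest weight $x\in\C$ there is exactly one non-exceptional module. An exceptional module has $\ell(x)=0$ and $u=r(x)$, so there is at most one for each root of $\ell$.

Apply Theorem \ref{galois} to $\M$ and $\{1,\Psi\}$. Since $\Psi H=-H$, we have $L_{\M}(x,y)^\Psi\cong L_{\M}(x,-y)$. The $p$ twisted modules of Lemma \ref{twisted} are $\Psi$--stable and have distinct lowest weights. So the modules listed in Theorem \ref{thm-singlet} are irreducible and pairwise non-isomorphic.

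By (F1), the modules $L_{\M}(x,y)$ with $y\ne0$ and the modules $L_{\M}(h_{i,1},0)^+$ are precisely the non-exceptional ones. The remaining $p+2p$ modules in the list are therefore exceptional. Since $\deg\ell=3p$, the list is complete. We also see that $\ell$ has $3p$ distinct roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tw}]
As a quotient of $A(\Mp)$, the algebra $A_\Psi(\M)$ is commutative and finitely generated. An irreducible twisted module thus has a one-dimensional top. Its weight spaces are finite-dimensional, because $\M$ is strongly finitely generated. If it were not one of the $p$ modules $\cR_s^{\,g}$, Theorem \ref{galois} would produce an irreducible $\Mp$--module missing from Theorem \ref{thm-singlet}. This proves (2).

We have just seen that $u\ne0$ on the tops of these $p$ modules. So $u$ lies in no maximal ideal of $A_\Psi(\M)$, and is invertible there. By Lemma \ref{zhu}, we have $\ell([\omega])=0$ and $u=r([\omega])$ in $A_\Psi(\M)$. This algebra is therefore a quotient of $\C[x]/\langle\ell\rangle$, which is semisimple because $\ell$ has distinct roots. Now (1) follows from (2).
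\end{proof}

\section{The vertex algebra $\W^{D_2}$}\label{sec-d2}

\begin{lemma}\label{upper}
$\dim\cP(\W^{D_2})\le12p-1$.
\end{lemma}

\begin{proof}
The relation of Proposition \ref{key} holds in $\cP(\W^{D_2})$, on which $g$ acts. Hence
\[
\overline\omega^{\,3p}\,\overline{g^kJ}=\nu\,\overline\omega^{\,6p-1}\qquad(k=0,1,2).
\]
Adding these equations and using \eqref{sumJ}, we get $\overline\omega^{\,6p-1}=0$, and then $\overline\omega^{\,3p}\,\overline{g^kJ}=0$. By Proposition \ref{span}(3), the dimension is at most $(6p-1)+2\cdot3p$.
\end{proof}

\begin{lemma}\label{lower}
There are at least $11p$ irreducible $\W^{D_2}$--modules.
\end{lemma}

\begin{proof}
We apply Theorem \ref{galois} to $\W$ and $D_2$. The $2p$ modules in (F2) have distinct lowest weights, so each is stable under $G$. The top of $\Lambda(i)$ is one-dimensional. If we normalize the projective action of $G$ on $\Lambda(i)$ to be trivial on the top, it becomes a linear action. Thus each $\Lambda(i)$ contributes four modules, one for each character of $D_2$. Each $\Pi(i)$ contributes at least one.

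The $p$ modules $\cR_s$ have distinct lowest weights, and each contributes two modules by Lemma \ref{twisted}. The same holds for the modules $\cR_s^{\,g}$ and $\cR_s^{\,g^2}$. The three families are twisted by different involutions of the abelian group $D_2$, so these $3p$ twisted modules lie in distinct orbits. The total is at least $4p+p+6p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d2}(1) and (2)]
Let $\mathcal A=A(\W^{D_2})$, and let $I$ be the nilradical of the subalgebra generated by $[\omega]$. The natural homomorphism $\mathcal A\to A(\W)$ and (F3) show that $\dim I\ge p-1$. The elements of $I$ are central and nilpotent, so $I\subset\operatorname{rad}\mathcal A$. By Lemmas \ref{upper} and \ref{lower},
\[
12p-1\ \ge\ \dim\cP(\W^{D_2})\ \ge\ \dim\mathcal A\ \ge\ \dim(\mathcal A/\operatorname{rad}\mathcal A)+\dim I\ \ge\ 11p+(p-1).
\]
Equality holds throughout. Hence $\mathcal A/\operatorname{rad}\mathcal A\cong\C^{11p}$, and $\operatorname{rad}\mathcal A=I$ is central. Lifting the primitive idempotents, we see that $\mathcal A$ is spanned by $I$ and a family of orthogonal idempotents. So $\mathcal A$ is commutative.
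\end{proof}

\begin{remark}\label{pi}
Equality also shows that each $\Pi(i)$ contributes exactly one module. Its twisted group algebra is then the algebra of $2\times2$ matrices, so $\Pi(i)$ is the sum of two copies of that module.
\end{remark}

\section{$C_2$--cofiniteness of the vertex algebras $\W^\Gamma$}\label{sec-c2}

\begin{theorem}
For every finite subgroup $\Gamma\subset PSL(2,\C)$, and in particular for every $D_m$, the algebra $\W^\Gamma$ is $C_2$--cofinite.
\end{theorem}

\begin{proof}
Let $\cP=\cP(\W^\Gamma)$. The graded ring $S^\Gamma$ has Krull dimension two, so $\dim U_n^\Gamma\ge2$ for some $n$. By Corollary \ref{rank}, the algebra $\cP/\langle\overline\omega-1\rangle$ has no homomorphism to $\C$. It is finite-dimensional by Proposition \ref{span}(1), so it is zero. Thus $1-\overline\omega$ is invertible in the graded algebra $\cP$, which forces $\overline\omega$ to be nilpotent. By Proposition \ref{span}(1) again, $\cP$ is finite-dimensional.
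\end{proof}

\section{Characters and their modular closure}

Let $q=e^{2\pi\sqrt{-1}\,\tau}$ and $\ch M=\operatorname{tr}_Mq^{L(0)-c/24}$, and let $\eta$ be the Dedekind function. Put
\[
\Theta_s=\sum_{m\in s+4p\Z}q^{m^2/4p}\quad(s\in\tfrac12\Z),\qquad
\Theta'_i=\sum_{m\in i+2p\Z}m\,q^{m^2/4p}\quad(i\in\Z).
\]
These are the classical theta series of weight $\frac12$ and index $4p$, and of weight $\frac32$ and index $p$. Note that $\Theta'_0=\Theta'_p=0$. Let $\mathcal T$ be the span of the $\Theta_s/\eta$ with $s=0,\frac12,\dots,2p$, and let $\mathcal T'$ be the span of the $\Theta'_i/\eta$ with $1\le i<p$. By the theta transformation laws, an element of $SL(2,\Z)$ with bottom row $(k,l)$ preserves $\mathcal T$ and maps $\mathcal T'$ onto $(k\tau+l)\mathcal T'$.

\begin{proof}[Proof of Theorem \ref{thm-d2}(3)]
By Section \ref{sec-d2}, the irreducible modules are those found in Lemma \ref{lower}. The two constituents of $\cR_s$, and those of its twists by $g$ and $g^2$, have characters $\Theta_s/\eta$ and $\Theta_{2p-s}/\eta$. By Remark \ref{pi}, the constituent of $\Pi(i)$ has character $\frac12\ch\Pi(i)$. The three involutions of $D_2$ are conjugate in $G$, so they have the same graded trace $t_i$ on $\Lambda(i)$. The constituents of $\Lambda(i)$ therefore have characters $\frac14(\ch\Lambda(i)+3t_i)$ and, three times, $\frac14(\ch\Lambda(i)-t_i)$.

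The involution $\theta$ acts on $Q^je^{\frac{i-1}{2p}\alpha-n\alpha}$ by $(-1)^{j-n}$. We have $\eta\,\ch L(c,h_{i,j})=q^{(jp-i)^2/4p}-q^{(jp+i)^2/4p}$ for $1\le i\le p$ and $j\ge1$ \cite{ik}. So (F2) gives
\begin{align*}
\eta\,t_i&=\Theta_{p-i}-\Theta_{p+i},\\
p\,\eta\,\ch\Lambda(i)&=i\,(\Theta_{p-i}+\Theta_{p+i})+\Theta'_{p-i},\\
p\,\eta\,\ch\Pi(i)&=i\,(\Theta_i+\Theta_{2p-i})-\Theta'_i .
\end{align*}
In particular, $\ch\Lambda(p-i)+\ch\Pi(i)=(\Theta_i+\Theta_{2p-i})/\eta$ for $1\le i<p$. It follows that the irreducible characters span $\mathcal T+\mathcal T'$.

The irreducible modules have $5p$ distinct lowest weights, namely $h(s)$ for $s=0,1,\dots,3p-1$ and for $s=\frac12,\frac32,\dots,2p-\frac12$. So the $(4p+1)+(p-1)$ functions spanning $\mathcal T+\mathcal T'$ are linearly independent. The modular closure is $\mathcal T+\mathcal T'+\tau\mathcal T'$. This sum is direct, because the functions in $\mathcal T+\mathcal T'$ have a common real period. Its dimension is $(4p+1)+2(p-1)=6p-1$.
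\end{proof}

\end{document}
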